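\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{alg}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\hearts}{\heartsuit}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\lO}{\mathcal{O}}
\newcommand{\pfun}{\rightharpoonup}
\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}}
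\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Coalgebraic Satisfiability Checking by Filtration]{Coalgebraic
Satisfiability Checking\\ by Filtration and Type Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coalgebraic $\mu$-calculus treats fixpoint logics over relational,
weighted, probabilistic, and neighbourhood systems in a uniform way.
Hausmann and Schr\"oder have shown that its satisfiability problem is
in \ExpTime{} whenever the strict one-step satisfiability problem is.
Their proof relies on the determinization of $\omega$-automata and on
history-free determinacy of parity games. We give a short proof of the
same theorem that uses neither automata nor games, and assumes only
the basic facts on fixpoints of monotone maps. Its core is an
elementary lemma on finite lists, which allows us to filter any model
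down to one of exponential size. Satisfiability is then decided by
type elimination. The proof covers unguarded formulae and modalities
of any finite arity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The modal $\mu$-calculus~\cite{Koz83} expresses temporal properties of
transition systems by means of least and greatest fixpoints. Its
satisfiability problem is in \ExpTime~\cite{EJ99}. The
\emph{coalgebraic $\mu$-calculus}~\cite{CKP11} makes the type of
systems and the meaning of the modalities into parameters, and thereby
includes graded, probabilistic, and monotone $\mu$-calculi. Hausmann
and Schr\"oder~\cite[Theorem~6.5]{HS24} have extended the \ExpTime{}
bound to this setting under a single hypothesis: the \emph{strict
one-step satisfiability problem}, which concerns one layer of
modalities and no fixpoints, must be in \ExpTime.

The purpose of this paper is to give a simpler proof of their theorem
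(Theorem~\ref{thm:exptime} below). The existing proof characterizes
truth by a model checking game, determinizes an automaton that tracks
formulae, and builds tableaux and a satisfiability game on the result.
As the latter game is doubly exponentially large, it is then converted
into a nested fixpoint expression, which the algorithm evaluates. We
need none of these constructions, and we do not import a
determinization or determinacy theorem.

Instead, we label the formulae true at a state with \emph{ranks},
which certify that least fixpoints are not unfolded forever. We then
shrink the model by filtration: we sort the states into exponentially
many classes, keep one state from each class, and redirect all
transitions to the states kept. The obstacle is that redirection must
not increase any rank, while a class need not contain a state at which
all ranks are least at once. We overcome this by equipping states with
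a list of their ranks, and replacing each rank with its \emph{address}
in that list. The labels in each class then form a chain, so we can
keep the least one. The resulting model has only exponentially many
ranks, and hence the algorithm can simply write down all possible
labels and delete those that fail a one-step satisfiability test.

We also recover the known bound $2^{\lO(nk\log n)}$ on model size, for
formulae with $n$ subformulae and alternation depth~$k$, and, by a
short additional argument, the corresponding bound on run time. Unlike
the algorithm of~\cite{HS24}, ours does not work on-the-fly.

\parhead{Overview of the material}
Section~\ref{sec:prelims} fixes the syntax and semantics. In
Section~\ref{sec:ranked}, we show that a formula is satisfiable iff it
has a ranked model. Section~\ref{sec:filtration} contains the main
step, namely the address lemma (Lemma~\ref{lem:address}) and the
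filtration based on it (Lemma~\ref{lem:filtration}). The algorithm and
the upper bound follow in Section~\ref{sec:elim}.

\parhead{Related Work}
Before~\cite{HS24} and its conference version~\cite{HS19}, which
assumes guardedness, generic \ExpTime{} bounds required suitable sets
of tableau rules~\cite{CKP11,FLV10}. All these proofs use automata and
games.

Our ranks are derived from the signatures of Streett and
Emerson~\cite{SE89}. Ranked models are a variant of Kozen's
well-annotations~\cite{Koz88} and of progress measures~\cite{Jur00},
and Section~\ref{sec:ranked} adapts the standard arguments for these.
The idea of keeping only states with minimal annotations is also
Kozen's~\cite{Koz88}. He uses well-quasi-orders and obtains finite
models, but no bound on their size. Deciding satisfiability by
bounding ranks is the idea behind the Safraless procedures of
Kupferman and Vardi~\cite{KV05}, who obtain the bound from Safra's
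determinization theorem~\cite{Saf88}. Type elimination goes back to
Pratt~\cite{Pra79}. Kupke, Pattinson, and Schr\"oder~\cite{KPS22}
combine it with strict one-step satisfiability for logics without
fixpoints, and Section~\ref{sec:elim} follows their method.

Our lists owe their design to the ordering of nodes by age in
determinization constructions~\cite{Pit07,Sch09}. In particular, their
update closely matches the pruning of ranked slices by L\"oding and
Pirogov~\cite{LP19}. Lexicographically minimal lists of ordinals
likewise occur in the correctness proofs for tableaux with
names~\cite{Jun09,Sti13}. What is new here, to our knowledge, is the
address lemma and the resulting filtration. Since we start from a
model, well-ordered ranks are already available, and the analysis of
infinite runs can be replaced with inequalities between finite lists.

\section{The Coalgebraic \texorpdfstring{$\mu$}{mu}-Calculus}
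\label{sec:prelims}

We work in the setting of~\cite{CKP11,HS24}.

\parhead{Coalgebraic logic}
Fix a functor $F\colon\Set\to\Set$. A \emph{coalgebra} $(C,\xi)$ is a
set~$C$ of \emph{states} with a map $\xi\colon C\to FC$. Fix also a
set~$\Lambda$ of \emph{modalities} of finite arity; propositional
atoms count as nullary modalities. Each $r$-ary $\hearts\in\Lambda$ is
interpreted by a \emph{monotone predicate lifting}, that is, by
monotone maps $\sem{\hearts}_U\colon\Pow(U)^r\to\Pow(FU)$, one for
each set~$U$, such that
\[
 \sem{\hearts}_U(g^{-1}[B_1],\dots,g^{-1}[B_r])
 =(Fg)^{-1}[\sem{\hearts}_V(B_1,\dots,B_r)]
\]
for all $g\colon U\to V$ and $B_1,\dots,B_r\subseteq V$. We use this
equation only through the following consequence: if
$g[A_j]\subseteq B_j$ for $j=1,\dots,r$, then
\begin{equation}\label{eq:transport}
 e\in\sem{\hearts}_U(A_1,\dots,A_r)\quad\text{implies}\quad
 Fg(e)\in\sem{\hearts}_V(B_1,\dots,B_r).
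\end{equation}

\parhead{Fixpoints and orders}
A monotone map $f\colon\Pow(C)\to\Pow(C)$ has a least fixpoint $\mu f$
and a greatest fixpoint $\nu f$, and $A\subseteq f(A)$ implies
$A\subseteq\nu f$. The \emph{approximants} of~$f$ are defined, for
ordinals~$\alpha$, by
$f^\alpha=\bigcup_{\alpha'<\alpha}f(f^{\alpha'})$. We have
$f^\kappa=\mu f$ whenever~$\kappa$ has greater cardinality than~$C$.

Finite \emph{lists} over a linearly ordered set~$R$ are always
compared \emph{first by length}, shorter lists being smaller, and then
lexicographically. This is a well-order if~$R$ is well-ordered. We
write~$\infty$ for an additional element above all of~$R$.

\parhead{Syntax and semantics}
Formulae are generated by
\[
 \phi::=\bot\mid\top\mid\phi\land\phi\mid\phi\lor\phi\mid
 \hearts(\phi,\dots,\phi)\mid X\mid\mu X.\,\phi\mid\nu X.\,\phi,
\]
where $\hearts\in\Lambda$ and~$X$ is a variable. (The grammar
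in~\cite{HS24} also has negated variables, but these cannot occur in
closed formulae.) Variables need not be guarded by modalities. We
write $\sub(\phi)$ for the set of subformulae of~$\phi$,
including~$\phi$, and $\FV(\phi)$ for the set of its free variables.
The \emph{size} $\size(\phi)$ counts the nodes of the syntax tree, a
modality~$\hearts$ being weighted with the length
$\size(\hearts)\ge1$ of its representation.

Given a coalgebra $(C,\xi)$ and a valuation~$i$ assigning subsets
of~$C$ to the free variables of~$\phi$, the set
$\sem{\phi}_i\subseteq C$ is defined by the usual Boolean clauses and
\begin{align*}
 \sem{X}_i&=i(X),\\
 \sem{\hearts(\psi_1,\dots,\psi_r)}_i
   &=\xi^{-1}[\sem{\hearts}_C(\sem{\psi_1}_i,\dots,\sem{\psi_r}_i)],\\
 \sem{\eta X.\,\psi}_i&=\eta\,(A\mapsto\sem{\psi}_{i[X\mapsto A]})
   \qquad\text{for }\eta\in\{\mu,\nu\}.
\end{align*}
For closed~$\phi$ we omit~$i$, and call~$\phi$ \emph{satisfiable} if
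$\sem{\phi}\neq\emptyset$ in some coalgebra.

\parhead{Alternation depth}
\emph{From now on, $\chi$ is the closed formula whose satisfiability
is in question.} After renaming, each variable~$X$ of~$\chi$ has
exactly one binder $\theta(X)=\eta X.\,\beta_X$, and we call~$X$ an
\emph{$\eta$-variable}. Write $Z\prec X$ if $X\in\FV(\theta(Z))$; in
this case $\theta(Z)$ lies inside~$\beta_X$. Let $\ad(X)$ be one plus
the largest number of changes between $\mu$- and $\nu$-variables along
a chain $X_p\prec\dots\prec X_0=X$. The \emph{alternation depth}~$k$
of~$\chi$ is the maximum of the $\ad(X)$; we put $k=1$ if there are no
variables. The \emph{level} of~$X$ is
$\lev(X)=k+1-\ad(X)\in\{1,\dots,k\}$. All we need about levels is that
\begin{equation}\label{eq:level}
 Z\prec X\text{ implies }\lev(X)\le\lev(Z),
 \text{ strictly if exactly one of $X,Z$ is a $\mu$-variable.}
\end{equation}
We put
\[
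 n=|\sub(\chi)|,\qquad m=nk,\qquad K=(m+1)^{2m}.
\]

\section{Ranked Models}\label{sec:ranked}

We first replace the fixpoint semantics with local conditions. Let~$R$
be a linearly ordered set of \emph{ranks}. Formulae will be labelled
with \emph{vectors} $b=(b_1,\dots,b_k)\in R^k$, which, unlike lists,
we compare \emph{componentwise}. By convention, an inequality
involving a value of a partial map also asserts that this value is
defined.

\begin{defi}[Types and ranked models]\label{def:ranked}
A \emph{type} over~$R$ is a partial map $t\colon\sub(\chi)\pfun R^k$
such that every $\phi\in\dom(t)$ satisfies the following.
\begin{enumerate}[label=(T\arabic*)]
\item\label{t:bot} $\phi\neq\bot$.
\item\label{t:bool} If $\phi=\psi_1\land\psi_2$, then
 $t(\psi_j)\le t(\phi)$ for both~$j$. If $\phi=\psi_1\lor\psi_2$,
 then this holds for some~$j$.
\item\label{t:fix} If $\phi=\theta(X)$, then $t(\beta_X)\le t(\phi)$.
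\item\label{t:var} If $\phi=X$, then $t(\beta_X)_l\le t(X)_l$ for all
 $l\le\lev(X)$. If~$X$ is a $\mu$-variable, then the inequality for
 $l=\lev(X)$ is strict.
\end{enumerate}
Given types $(t_x)_{x\in C}$ and $b\in(R\cup\{\infty\})^k$, we write
\[
 [\psi\le b]=\{y\in C\mid t_y(\psi)\le b\}.
\]
A \emph{ranked model} of~$\chi$ is a coalgebra $(C,\xi)$ with types
$(t_x)_{x\in C}$ over a well-ordered set~$R$ such that
$\chi\in\dom(t_x)$ for some~$x$, and
\begin{equation}\label{eq:modal}\tag{M}
 \xi(x)\in\sem{\hearts}_C\bigl([\psi_1\le t_x(\phi)],\dots,
 [\psi_r\le t_x(\phi)]\bigr)
\end{equation}
for all $x\in C$ and all
$\phi=\hearts(\psi_1,\dots,\psi_r)\in\dom(t_x)$.
\end{defi}

Unguarded variables need no special treatment. For instance, no type
is defined on $\mu X.\,X$, since \ref{t:fix} and~\ref{t:var} would
give $t(X)_l<t(X)_l$ for $l=\lev(X)$.

\begin{lem}[Truth lemma]\label{lem:truth}
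In a ranked model, $\chi\in\dom(t_x)$ implies $x\in\sem{\chi}$.
\end{lem}
\begin{proof}
For $b\in(R\cup\{\infty\})^k$ and a variable~$Y$, let~$b^Y$ arise
from~$b$ by setting all components with index greater than $\lev(Y)$
to~$\infty$. We show by induction on $\phi\in\sub(\chi)$ that, for
all~$b$ and all valuations~$i$,
\[
 \text{if }[Y\le b^Y]\subseteq i(Y)\text{ for all }Y\in\FV(\phi),
 \quad\text{then }[\phi\le b]\subseteq\sem{\phi}_i.
\]
The lemma is the case $\phi=\chi$, $b=t_x(\chi)$. For variables, the
claim holds because $b\le b^Y$. The Boolean cases follow from
\ref{t:bot} and~\ref{t:bool}. If $\phi=\hearts(\psi_1,\dots,\psi_r)$
and $x\in[\phi\le b]$, then
$[\psi_j\le t_x(\phi)]\subseteq[\psi_j\le b]\subseteq\sem{\psi_j}_i$
for all~$j$, so $x\in\sem{\phi}_i$ by~\eqref{eq:modal} and
monotonicity.

Now let $\phi=\theta(X)$, and put $B=\sem{\phi}_i$.
By~\eqref{eq:level}, replacing~$b$ with~$b^X$ leaves the assumption
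unchanged and strengthens the conclusion, so we may assume $b=b^X$.
By~\ref{t:fix}, it suffices to show $[\beta_X\le b]\subseteq B$.
\begin{itemize}
\item Let~$X$ be a $\nu$-variable, and put $A=[\beta_X\le b]$.
 By~\ref{t:var}, $[X\le b]\subseteq A$. The inductive hypothesis
 gives $A\subseteq\sem{\beta_X}_{i[X\mapsto A]}$, whence
 $A\subseteq B$.
\item Let~$X$ be a $\mu$-variable. For $a\le b_{\lev(X)}$, let $b[a]$
 be~$b$ with component $\lev(X)$ set to~$a$; so $b[a]^X=b[a]\le b$.
 We show $[\beta_X\le b[a]]\subseteq B$ by an inner, well-founded
 induction on~$a$. By~\ref{t:var} and the inner hypothesis,
 \[
  [X\le b[a]]\subseteq\textstyle\bigcup_{a'<a}[\beta_X\le b[a']]
  \subseteq B.
 \]
 Hence the outer hypothesis applies to $\beta_X$, $b[a]$, and
 $i[X\mapsto B]$. It yields
 $[\beta_X\le b[a]]\subseteq\sem{\beta_X}_{i[X\mapsto B]}=B$.\qedhere
\end{itemize}
\end{proof}

For the converse, we read off ranks from the approximants of least
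fixpoints.

\begin{lem}[Ranking lemma]\label{lem:ranking}
If~$\chi$ is satisfiable, then it has a ranked model.
\end{lem}
\begin{proof}
Let $x_0\in\sem{\chi}$ in $(C,\xi)$, and let~$\kappa$ be an ordinal of
greater cardinality than~$C$. Sort the variables by increasing level,
breaking ties by the left-to-right order of their binders.
By~\eqref{eq:level}, $X$ comes before~$Z$ whenever $Z\prec X$. A
\emph{signature}~$s$ is a list of ordinals $s(Z)\le\kappa$, one for
each $\mu$-variable~$Z$, in this order. Let $s|_l$ be the prefix
of~$s$ for the variables of level at most~$l$. These prefixes will be
our ranks. We put $\bar s=(s|_1,\dots,s|_k)$, and note that $s\le s'$
implies $\bar s\le\bar s'$.

Define a valuation~$i_s$ by recursion along the order of the
variables:
\[
 f_{X,s}(A)=\sem{\beta_X}_{i_s[X\mapsto A]},\qquad
 i_s(X)=\begin{cases}
  f_{X,s}^{\,s(X)}&\text{if $X$ is a $\mu$-variable,}\\
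  \nu f_{X,s}&\text{if $X$ is a $\nu$-variable.}
 \end{cases}
\]
The map $f_{X,s}$ depends only on the entries of~$s$ for variables
before~$X$. Call~$s$ a \emph{witness} for~$\phi$ at~$x$ if
\begin{enumerate}[label=(\roman*)]
\item\label{w:true} $x\in\sem{\phi}_{i_s}$, and
\item\label{w:scope} $\phi\in\sub(\beta_Z)$ for every
 $\mu$-variable~$Z$ with $s(Z)<\kappa$.
\end{enumerate}
Put $t_x(\phi)=\bar s$ for the least witness~$s$, and leave
$t_x(\phi)$ undefined if there is none. Thus
\begin{equation}\label{eq:witness}
 t_y(\psi)\le\bar s\quad\text{for every witness $s$ for $\psi$ at $y$.}
\end{equation}
The signature $(\kappa,\dots,\kappa)$ is a witness for~$\chi$
at~$x_0$. To check the remaining conditions, let~$s$ be the least
witness for~$\phi$ at~$x$. Clearly $\phi\neq\bot$.

Condition~\ref{w:scope} passes from~$\phi$ to each of its
subformulae~$\psi$, so
$\sem{\psi}_{i_s}\subseteq[\psi\le t_x(\phi)]$ by~\eqref{eq:witness}.
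This gives~\ref{t:bool} and, by monotonicity,~\eqref{eq:modal}. It
also gives~\ref{t:fix}. Indeed, if $\phi=\eta X.\,\beta_X$, then
$i_s(X)=\eta f_{X,s}$, since in case $\eta=\mu$
condition~\ref{w:scope} forces $s(X)=\kappa$. Hence
$\sem{\beta_X}_{i_s}=f_{X,s}(\eta f_{X,s})=\sem{\phi}_{i_s}\ni x$.

For~\ref{t:var}, let $\phi=X$. We change~$s$ into a signature~$s'$ in
two steps. First, if~$X$ is a $\mu$-variable, then
$x\in f_{X,s}(f_{X,s}^{\,\alpha})$ for some $\alpha<s(X)$, and we
lower $s(X)$ to~$\alpha$. Second, whatever the kind of~$X$, we raise
$s(Z)$ to~$\kappa$ for all $\mu$-variables $Z\prec X$. These~$Z$ come
after~$X$, so $f_{X,s'}=f_{X,s}$ and therefore
$x\in\sem{\beta_X}_{i_{s'}}$. If $s'(Z)<\kappa$ and $Z\neq X$, then
$s(Z)<\kappa$ and $Z\not\prec X$. So~$X$ occurs in~$\beta_Z$ but not
freely, and hence $\beta_X\in\sub(\beta_Z)$; this also holds for
$Z=X$. Thus~$s'$ is a witness for~$\beta_X$ at~$x$.

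If~$X$ is a $\nu$-variable, then by~\eqref{eq:level} all changed
entries have level greater than $\lev(X)$, so $s'|_l=s|_l$ for
$l\le\lev(X)$. If~$X$ is a $\mu$-variable, then the first changed
entry is that of~$X$, so $s'|_l=s|_l$ for $l<\lev(X)$ and $s'|_l<s|_l$
for $l=\lev(X)$. In both cases, \ref{t:var} follows
from~\eqref{eq:witness}.
\end{proof}

\section{Records and Filtration}\label{sec:filtration}

We proceed to shrink ranked models. The tool for this concerns only
lists over a linearly ordered set~$R$.

\begin{defi}[Records]\label{def:record}
A \emph{record} is a finite list over~$R$ without repetitions. Records
$(a_1,\dots,a_h)$ and $(a'_1,\dots,a'_h)$ of the same length are
\emph{similar} if $a_p<a_q\iff a'_p<a'_q$ for all $p,q$. The
\emph{update} $L*S$ of a record~$L$ by a finite set $S\subseteq R$ is
obtained as follows.
\begin{enumerate}[label=(\alph*)]
\item\label{u:round} Round each entry~$a$ down to the greatest element
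 of~$S$ that is at most~$a$. Delete the entry if there is no such
 element.
\item\label{u:dup} Keep only the leftmost occurrence of each entry.
\item Append the missing elements of~$S$ in increasing order.
\end{enumerate}
\end{defi}

Thus $L*S$ is a record that enumerates~$S$, and $L*S=L$ if~$L$ already
enumerates~$S$. To locate an entry~$v$ in a record, we read the record
from the left, and note the prefix read so far whenever we meet a
better upper bound for~$v$.

\begin{defi}[Addresses]\label{def:address}
Let~$v$ be an entry of a record~$L$. Put $c_0=\infty$. For
$j=1,2,\dots$, as long as $c_{j-1}>v$, let~$P_j$ be the shortest
prefix of~$L$ with an entry in the interval $[v,c_{j-1})$, and
let~$c_j$ be the last entry of~$P_j$. The $c_j$ decrease strictly, so
the process stops with $c_h=v$ for some $h\geq 1$. The \emph{address}
of~$v$ in~$L$ is
\[
 \Phi_L(v)=\langle P_1,\dots,P_h,\#\rangle.
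\]
Addresses are ordered lexicographically. Here the~$P_j$ are compared
as lists, hence first by length, and the end marker~$\#$ is greater
than every list.
\end{defi}

\begin{exa}[Addresses and updates]
In $L=(5,2,7,3)$, the entries $2<3<5<7$ have the addresses
\[
 \langle(5),(5,2),\#\rangle<\langle(5),(5,2,7,3),\#\rangle
 <\langle(5),\#\rangle<\langle(5,2,7),\#\rangle.
\]
For $S=\{1,2,4,8\}$, rounding produces $(4,2,4,2)$, so
$L*S=(4,2,1,8)$.
\end{exa}

\begin{lem}[Address lemma]\label{lem:address}
Let~$v$ be an entry of a record~$L$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{a:update} If $S\subseteq R$ is finite, $v'\in S$, and
 $v'\le v$, then $\Phi_{L*S}(v')\le\Phi_L(v)$.
\item\label{a:strict} If $v'<v$ is an entry of~$L$, then
 $\Phi_L(v')<\Phi_L(v)$.
\item\label{a:similar} If $L'\le L$ is a record similar to~$L$,
 and~$v'$ has the same position in~$L'$ as~$v$ has in~$L$, then
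 $\Phi_{L'}(v')\le\Phi_L(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{a:update} Suppose that $\Phi_{L*S}(v')$ and $\Phi_L(v)$ first
differ at index~$j$, where they have components~$P'$ and~$P$,
respectively. We have to show $P'\le P$, which is clear if $P=\#$. So
let~$P$ be a list, with last entry~$a$. As the earlier components
agree, both constructions have reached the same bound $c=c_{j-1}$, and
we have $v'\le v\le a<c$.

Steps \ref{u:round} and~\ref{u:dup} turn~$P$ into a prefix~$Q$ of
$L*S$. We have $Q\le P$, because~$Q$ is either shorter than~$P$ or
entrywise at most~$P$. Since $v'\in S$, rounding~$a$ yields an element
of $[v',c)$, and this element occurs in~$Q$. But~$P'$ is the shortest
prefix of $L*S$ with an entry in $[v',c)$, so $P'\le Q\le P$.

\ref{a:strict} Apply~\ref{a:update} to the set~$S$ of entries of~$L$.
The inequality is strict because $\Phi_L(v)$ determines~$v$, as the
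last entry of its last list.

\ref{a:similar} The number and the lengths of the lists in $\Phi_L(v)$
depend only on the position of~$v$ and on comparisons between entries
of~$L$. They are therefore the same in $\Phi_{L'}(v')$. Since
$L'\le L$, each prefix of~$L'$ is at most the prefix of~$L$ of the
same length.
\end{proof}

\begin{lem}[Filtration lemma]\label{lem:filtration}
If~$\chi$ has a ranked model, then it has one with at most~$K$ states.
\end{lem}
\begin{proof}
Let $(C,\xi)$, with types $(t_x)_{x\in C}$, be a ranked model.
Let~$S_x$ be the set of ranks occurring in~$t_x$, so $|S_x|\le m$.
Consider all pairs $(x,L)$ where $x\in C$ and~$L$ is a record
enumerating~$S_x$. Let $t'_{(x,L)}$ arise from~$t_x$ by replacing each
rank~$v$ with its address $\Phi_L(v)$. This is a type by
Lemma~\ref{lem:address}\ref{a:strict}.

The \emph{shape} of $(x,L)$ consists of the similarity class of~$L$
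and the partial map $\sub(\chi)\pfun\{1,\dots,m\}^k$ that arises
from~$t_x$ by replacing each rank with its position in~$L$. There are
at most $(m^k+1)^n\le(m+1)^m$ such maps. Each determines the length
of~$L$, which leaves at most $m!$ similarity classes. So there are at
most~$K$ shapes. For each shape that occurs, choose a pair of that
shape whose record is least; this is possible because the ranks are
well-ordered. Let~$D$ be the set of chosen pairs, and let
$\pi(x,L)\in D$ be the one with the same shape as $(x,L)$.

For $d=(x,L)\in D$, define $h_d\colon C\to D$ and $\zeta(d)\in FD$ by
\[
 h_d(y)=\pi(y,L*S_y),\qquad\zeta(d)=Fh_d(\xi(x)).
\]
We claim that $(D,\zeta)$, with types $(t'_d)_{d\in D}$, is a ranked
model. The addresses occurring in these types form a finite linear
order, hence a well-order. Since~$\pi$ preserves the domains of types,
some~$t'_d$ is defined on~$\chi$. Finally, let $d=(x,L)\in D$. If
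$t_y(\psi)\le t_x(\phi)$, then
\[
 t'_{h_d(y)}(\psi)\;\le\;t'_{(y,L*S_y)}(\psi)\;\le\;t'_d(\phi)
\]
by parts \ref{a:similar} and~\ref{a:update} of
Lemma~\ref{lem:address}, respectively, applied in each of the~$k$
components. That is, $h_d$ maps $[\psi\le t_x(\phi)]\subseteq C$ into
$[\psi\le t'_d(\phi)]\subseteq D$. By~\eqref{eq:transport},
condition~\eqref{eq:modal} for~$x$ thus implies
condition~\eqref{eq:modal} for~$d$.
\end{proof}

Together with Lemmas~\ref{lem:truth} and~\ref{lem:ranking}, this
yields the following (cf.~\cite[Corollary~5.6]{HS24}).

\begin{cor}[Small-model property]\label{cor:small}
If~$\chi$ is satisfiable, then it is satisfiable in a coalgebra with
at most $(nk+1)^{2nk}$ states.
\end{cor}

\section{One-Step Satisfiability and Type Elimination}\label{sec:elim}

It remains to search for a small ranked model. Conditions
\ref{t:bot}--\ref{t:var} are checked by inspecting a single type,
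while~\eqref{eq:modal} leads to the following problem.

\begin{defi}[One-step satisfiability {\cite[Definition~4.1]{HS24}}]
\label{def:oss}
A \emph{one-step pair} $(\gamma,\Theta)$ over a finite set~$V$ has two
parts: a finite set~$\gamma$ of expressions $\hearts(a_1,\dots,a_r)$,
with $\hearts\in\Lambda$ and $a_j\in V$, in which each element of~$V$
occurs exactly once; and a set $\Theta\subseteq\Pow(V)$. Write
$\hat a=\{u\in\Theta\mid a\in u\}$. A \emph{solution} of the pair is
an element $e\in F\Theta$ such that
\[
 e\in\sem{\hearts}_\Theta(\hat a_1,\dots,\hat a_r)
 \quad\text{for all }\hearts(a_1,\dots,a_r)\in\gamma.
\]
The \emph{strict one-step satisfiability problem} asks whether a given
pair has a solution. Its complexity is measured only in terms of
$\size(\gamma)$, the sum of the numbers $\size(\hearts)+r$ over all
members of~$\gamma$.
\end{defi}

Given a type~$t$, we introduce symbols $a_{\phi,1},\dots,a_{\phi,r}$
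for each $\phi=\hearts(\psi_1,\dots,\psi_r)\in\dom(t)$. With~$\phi$
ranging over these formulae, we put
\[
 \gamma_t=\{\hearts(a_{\phi,1},\dots,a_{\phi,r})\mid
   \phi=\hearts(\psi_1,\dots,\psi_r)\},\qquad
 u_t(w)=\{a_{\phi,j}\mid w(\psi_j)\le t(\phi)\}
\]
for types~$w$. A set~$W$ of types \emph{supports}~$t$ if the one-step
pair $(\gamma_t,u_t[W])$ has a solution.

\begin{alg}[Type elimination]
Let~$W_0$ be a set of types over a finite linear order.
\begin{enumerate}
\item Put $W=W_0$.
\item While~$W$ contains a type that it does not support, delete such
 a type from~$W$.
\item Accept iff $\chi\in\dom(t)$ for some $t\in W$.
\end{enumerate}
\end{alg}

\begin{lem}[Correctness of type elimination]\label{lem:elim}
The algorithm accepts iff~$\chi$ has a ranked model all of whose types
are in~$W_0$.
\end{lem}
\begin{proof}
Let $(C,\xi)$ be such a model. We show that none of its types is ever
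deleted. Suppose that they are all still in~$W$, and let $t=t_x$. The
map $g\colon C\to u_t[W]$ given by $g(y)=u_t(t_y)$ sends
$[\psi_j\le t(\phi)]$ into $\hat a_{\phi,j}$. By~\eqref{eq:modal}
and~\eqref{eq:transport}, $Fg(\xi(x))$ solves $(\gamma_t,u_t[W])$,
so~$W$ supports~$t$.

Conversely, suppose that the algorithm accepts. Take the final set~$W$
as the set of states, each state being its own type. For $t\in W$,
choose a solution~$e$ of $(\gamma_t,u_t[W])$ and a map
$g\colon u_t[W]\to W$ such that $u_t(g(u))=u$ for all~$u$. Put
$\xi(t)=Fg(e)$. Since~$g$ sends $\hat a_{\phi,j}$ into
$[\psi_j\le t(\phi)]$, condition~\eqref{eq:modal} holds
by~\eqref{eq:transport}.
\end{proof}

\begin{thm}[Exponential-time upper bound~\cite{HS24}]
\label{thm:exptime}
Suppose that the strict one-step satisfiability problem for~$F$
and~$\Lambda$ is in \ExpTime. Then so is satisfiability of closed,
possibly unguarded, formulae of the coalgebraic $\mu$-calculus
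over~$F$ and~$\Lambda$.
\end{thm}
\begin{proof}
Run the algorithm on the set~$W_0$ of all types over
$\{1,\dots,mK\}$. If it accepts, then~$\chi$ is satisfiable by
Lemmas~\ref{lem:elim} and~\ref{lem:truth}. Conversely, if~$\chi$ is
satisfiable, then it has a ranked model with at most~$K$ states by
Lemmas~\ref{lem:ranking} and~\ref{lem:filtration}. This model uses at
most $mK$ ranks. As only the order of the ranks matters, we can take
them from $\{1,\dots,mK\}$, so the algorithm accepts by
Lemma~\ref{lem:elim}.

To construct~$W_0$, we test \ref{t:bot}--\ref{t:var} on at most
$(mK+1)^m=2^{\lO(m^2\log m)}$ partial maps, where
$m\le\size(\chi)^2$. The algorithm then performs at most $|W_0|^2$
one-step satisfiability checks. The input to each check is computed in
time polynomial in $|W_0|$ and $\size(\chi)$, and has
$\size(\gamma_t)\le2\,\size(\chi)$. By hypothesis, the total time is
thus exponential in a polynomial of $\size(\chi)$.
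\end{proof}

The hypothesis is verified in~\cite[Example~4.3]{HS24} for the
relational, monotone, graded, and probabilistic $\mu$-calculi, the
last two also with polynomial inequalities.

We finish with two refinements, which are not needed for the theorem.
The first shows that a smaller choice of~$W_0$ gives the form of the
time bound in~\cite[Lemma~6.4]{HS24}. That bound rests on
quasipolynomial methods for nested fixpoints~\cite{HS21}; we use a
coding lemma from the same line of work.

\begin{prop}[Time analysis]\label{prop:time}
If the strict one-step satisfiability problem is decidable in
time~$T$, with~$T$ monotone, then satisfiability of~$\chi$ is
decidable in time
\[
 2^{\lO(nk\log n)}\cdot
 \bigl(T(2\,\size(\chi))+\size(\chi)^{\lO(1)}\bigr).
\]
\end{prop}
\begin{proof}
Order binary strings by $0w<\varepsilon<1w'$ and by
$zw<zw'\iff w<w'$ for $z\in\{0,1\}$. Jurdzi\'nski and
Lazi\'c~\cite[Lemma~1]{JL17} show the following. Let~$\mathcal L$ be a
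finite prefix-closed set of lists over a linear order, with at
most~$K$ lists that are maximal under the prefix relation. Then there
is a map~$c$ from~$\mathcal L$ to lists of binary strings that
preserves lengths, the prefix relation, and the strict order of lists,
and such that each $c(L)$ contains at most $\lceil\log_2K\rceil$ bits
in total.

Apply this to the prefixes of the records chosen in the proof of
Lemma~\ref{lem:filtration}, and replace each list~$P$ in each address
with $c(P)$. This preserves the order of addresses, so $(D,\zeta)$
remains a ranked model. The type of $(x,L)\in D$ can now be computed
from its shape and the code $c(L)$: each address consists of prefixes
of $c(L)$, and the shape gives their lengths. There are at most~$K$
possible shapes. There are at most $4^{m+\lceil\log_2K\rceil}$
possible codes, as one sees by ending each string with a separator and
padding with blanks. Let~$W_0$ consist of those partial maps computed
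in this way from a shape and a code of matching length that are types.
By the same argument as in Theorem~\ref{thm:exptime}, type elimination
on~$W_0$ decides satisfiability. The time bound follows because there
are only $2^{\lO(m\log m)}$ combinations of a shape and a code, and
$m=nk\le n^2$.
\end{proof}

\begin{rem}[Polynomially branching models]
Say that $e\in FU$ has \emph{branching at most~$p$} if
$e=F\iota(e_0)$ for the inclusion $\iota\colon U_0\to U$ of a subset
with $|U_0|\le p$ and some $e_0\in FU_0$. Every map $Fg$ preserves
this property, since $g\iota$ factors through $g[U_0]$. Suppose that
every solvable one-step pair over~$V$ has a solution with branching
polynomial in~$|V|$. Then the model built in Lemma~\ref{lem:elim} can
be chosen with branching polynomial in $\size(\chi)$, and filtering it
by Lemma~\ref{lem:filtration} preserves this bound. So the models of
Corollary~\ref{cor:small} can be taken to be polynomially branching,
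as in~\cite[Remark~5.7]{HS24}.
\end{rem}

\section{Conclusion}

We have reproved the theorem of Hausmann and Schr\"oder, under the
same hypothesis and for the same formulae, in three steps: rank a
model, filter it, and search for the result by type elimination. The
combinatorial work previously done by determinization and parity games
is done by the address lemma, and the functor enters only through
monotonicity and~\eqref{eq:transport}. Specialized to Kripke models,
the argument is a self-contained proof of the exponential model
property and the \ExpTime{} upper bound for the ordinary modal
$\mu$-calculus.

\begin{thebibliography}{CKP11}

\bibitem[CKP11]{CKP11}
C.~C\^irstea, C.~Kupke, and D.~Pattinson.
EXPTIME tableaux for the coalgebraic $\mu$-calculus.
\emph{Log.\ Methods Comput.\ Sci.}, 7(3), 2011.

\bibitem[EJ99]{EJ99}
E.~A. Emerson and C.~Jutla.
The complexity of tree automata and logics of programs.
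\emph{SIAM J.\ Comput.}, 29(1):132--158, 1999.

\bibitem[FLV10]{FLV10}
G.~Fontaine, R.~Leal, and Y.~Venema.
Automata for coalgebras: An approach using predicate liftings.
In \emph{ICALP}, 2010.

\bibitem[HS19]{HS19}
D.~Hausmann and L.~Schr\"oder.
Optimal satisfiability checking for arithmetic $\mu$-calculi.
In \emph{FoSSaCS}, 2019. arXiv:1901.04893.

\bibitem[HS21]{HS21}
D.~Hausmann and L.~Schr\"oder.
Quasipolynomial computation of nested fixpoints.
In \emph{TACAS}, 2021. arXiv:1907.07020.

\bibitem[HS24]{HS24}
D.~Hausmann and L.~Schr\"oder.
Coalgebraic satisfiability checking for arithmetic $\mu$-calculi.
\emph{Log.\ Methods Comput.\ Sci.}, 20(3:9), 2024. arXiv:2212.11055.

\bibitem[JL17]{JL17}
M.~Jurdzi\'nski and R.~Lazi\'c.
Succinct progress measures for solving parity games.
In \emph{LICS}, 2017. arXiv:1702.05051.

\bibitem[Jun09]{Jun09}
N.~Jungteerapanich.
A tableau system for the modal $\mu$-calculus.
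In \emph{TABLEAUX}, 2009.

\bibitem[Jur00]{Jur00}
M.~Jurdzi\'nski.
Small progress measures for solving parity games.
In \emph{STACS}, 2000.

\bibitem[Koz83]{Koz83}
D.~Kozen.
Results on the propositional $\mu$-calculus.
\emph{Theoret.\ Comput.\ Sci.}, 27(3):333--354, 1983.

\bibitem[Koz88]{Koz88}
D.~Kozen.
A finite model theorem for the propositional $\mu$-calculus.
\emph{Studia Logica}, 47(3):233--241, 1988.

\bibitem[KPS22]{KPS22}
C.~Kupke, D.~Pattinson, and L.~Schr\"oder.
Coalgebraic reasoning with global assumptions in arithmetic modal
logics.
\emph{ACM Trans.\ Comput.\ Log.}, 23(2), 2022. arXiv:2009.00971.

\bibitem[KV05]{KV05}
O.~Kupferman and M.~Vardi.
Safraless decision procedures.
In \emph{FOCS}, 2005.

\bibitem[LP19]{LP19}
C.~L\"oding and A.~Pirogov.
Determinization of B\"uchi automata: Unifying the approaches of Safra
and Muller-Schupp.
In \emph{ICALP}, 2019. arXiv:1902.02139.

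\bibitem[Pit07]{Pit07}
N.~Piterman.
From nondeterministic B\"uchi and Streett automata to deterministic
parity automata.
\emph{Log.\ Methods Comput.\ Sci.}, 3(3), 2007.

\bibitem[Pra79]{Pra79}
V.~Pratt.
Models of program logics.
In \emph{FOCS}, 1979.

\bibitem[Saf88]{Saf88}
S.~Safra.
On the complexity of $\omega$-automata.
In \emph{FOCS}, 1988.

\bibitem[Sch09]{Sch09}
S.~Schewe.
Tighter bounds for the determinisation of B\"uchi automata.
In \emph{FoSSaCS}, 2009.

\bibitem[SE89]{SE89}
R.~Streett and E.~A. Emerson.
An automata theoretic decision procedure for the propositional
mu-calculus.
\emph{Inform.\ and Comput.}, 81(3):249--264, 1989.

\bibitem[Sti13]{Sti13}
C.~Stirling.
A proof system with names for modal mu-calculus, 2013.
arXiv:1309.5129.

\end{thebibliography}

\end{document}
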